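\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\ap}[1]{\mathsf{#1}}

\begin{document}

\title[PCTL for One-Counter and Stateless Pushdown Markov Chains]
{PCTL Is Undecidable for One-Counter and\\ Stateless Pushdown Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider exact model checking of the probabilistic branching-time logic PCTL
on infinite-state Markov chains. The problem is known to be undecidable for
probabilistic pushdown automata. We settle it for their two basic subclasses,
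probabilistic one-counter automata (pOC, equivalently discrete-time
quasi-birth-death processes) and stateless pushdown automata (pBPA), and we
determine its degree of unsolvability in both cases.

1. For pOC the problem is undecidable. This holds for one fixed formula, and
already for probabilistic vector addition systems with a single counter and no
zero test. The proof reduces Hilbert's tenth problem and uses Baker's theorem.

2. Nevertheless, every PCTL formula defines a computable set of states in every
pOC. Model checking for pOC has Turing degree exactly $\mathbf 0''$.

3. For pBPA the problem is again undecidable for a fixed formula. In general it
is equivalent to first-order arithmetic.

All Markov chains in our reductions have a finite attractor. Hence they are
decisive with respect to every set of states.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Verification of infinite Markov chains.}
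Abdulla, Ben Henda and Mayr \cite{ABM07} call a Markov chain \emph{decisive}
w.r.t.\ a set $F$ if almost every run enters either $F$ or a state from which
$F$ is unreachable. From this property they derive algorithms for qualitative
and approximate reachability questions in several models, among them
probabilistic vector addition systems with states (PVASS). For \emph{exact}
questions their point of comparison is the probabilistic pushdown automaton
(pPDA), whose reachability probabilities are effectively definable in the
first-order theory of the reals \cite{EKM06,EY09}. They prove that their own
models admit no uniform description of this kind. This leads to the question of
which infinite-state models can be verified exactly.

\smallskip
\noindent{\bf Nested probabilities.}
The standard branching-time logic for exact specifications is PCTL \cite{HJ94},
in which probability thresholds can be nested. For pPDA, a single threshold is
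decidable, and so is the fragment with thresholds $0$ and $1$ \cite{EKM06}. The
full logic is undecidable \cite{BKS05,BBFK14}. The proof needs both resources of
a pushdown automaton: a stack that stores a word, and control-states that allow
the word to be read in two ways. Removing either resource gives one of the two
standard subclasses.
\begin{itemize}
\item \emph{Probabilistic one-counter automata (pOC)} have control-states, but
store only a number. They are equivalent to the discrete-time quasi-birth-death
processes of queueing theory \cite{EWY10}. Their probabilities for fixed
linear-time properties can be approximated in polynomial time
\cite{BKK14,SEY15}. We know of no earlier undecidability result for PCTL on pOC.
Undecidability proofs for PVASS, such as those in \cite{ABM07,FHY23}, simulate a
Minsky machine and so use at least two counters.
\item \emph{Stateless pPDA (pBPA)} store a word, but have no control-states.
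An error-tolerant algorithm for PCTL on pBPA was given in \cite{EKM06}. The
stronger logic PCTL$^*$ is undecidable for pBPA, and the case of PCTL was left
open in \cite{BKS05,BBFK14}.
\end{itemize}

\smallskip
\noindent{\bf Our contribution.}
We solve both cases; see Table~\ref{tab:results}.
\begin{itemize}
\item PCTL is undecidable for PVASS with one counter, and thus for pOC
(Theorem~\ref{thm:oc}). The formula is fixed, and it nests only two thresholds
other than $0$ and $1$. The counter is incremented in an initial phase and never
afterwards.

The difficulty is that a state holds only one number $n$, and that a formula
cannot remember $n$ while it inspects other states. We use the inner threshold
to mark the numbers at which an irrational rotation comes unusually close to its
starting point. Marks of different precision behave like an odometer with
unbounded digits, which shows every tuple of natural numbers at some $n$. The
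outer threshold evaluates a polynomial on this tuple.

\item In a pOC every PCTL formula defines a computable set
(Theorem~\ref{thm:upper}). So, unlike in a Minsky machine, undecidability arises
only because a decision procedure for this set cannot be found effectively. The
model checking problem has degree exactly $\mathbf 0''$.

\item PCTL is undecidable for pBPA, again for a fixed formula. The general
problem is many-one equivalent to first-order arithmetic
(Theorem~\ref{thm:bpa}). The main step is a method for comparing two
probabilities exactly without using control-states.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.7cm}|p{3.7cm}|p{3.7cm}|}
\cline{2-3}
\multicolumn{1}{l|}{} & {\bf pOC} & {\bf pBPA}\\ \hline
Thresholds $0$ and $1$ only & Decidable \cite{EKM06} & Decidable \cite{EKM06}\\ \hline
A fixed formula of quantitative depth two
 & Undecidable;\newline Theorem~\ref{thm:oc}
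 & Undecidable;\newline Theorem~\ref{thm:bpa}\\ \hline
Full PCTL
 & Degree $\mathbf 0''$;\newline Theorem~\ref{thm:upper}
 & First-order arithmetic;\newline Theorem~\ref{thm:bpa}\\ \hline
Set defined by a formula
 & Always computable;\newline Theorem~\ref{thm:upper}
 & Can be non-computable;\newline Theorem~\ref{thm:bpa}\\ \hline
\end{tabular}
\smallskip
\caption{Results for exact PCTL model checking.}
\label{tab:results}
\end{table}

Several ingredients have precedents. Representing signed matrices by
probabilities near a threshold goes back to Turakainen \cite{Tur69}, and it
links Markov chains to linear recurrences in \cite{AAOW15}. Ouaknine and Worrell
\cite{OW14} express Diophantine approximation by signs of linear recurrences.
Hilbert's tenth problem is encoded by matrix products in \cite{BHH08}. Hieronymi
and Schulz \cite{HS22} extract arbitrary finite data from approximation
properties to prove that a logical theory is undecidable. Comparing two numbers
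by averaging one with the complement of the other is taken from \cite{BKS05}.
Lemma~\ref{lem:digits} uses numeration in base $3/2$, as in \cite{AFS08}.

Undecidability of PCTL for pBPA has been announced in the preprint \cite{Lin}.
In the versions known to us, the formula contains thresholds that must be chosen
to fit the unknown solution of a Post correspondence instance. We do not rely on
that argument.

\section{Markov Chains and PCTL}

A \emph{Markov chain} has a countable set of states and a probability
distribution on successors for each state. Every state is labeled with a set of
atomic propositions. We write $\Prob(s\models\pi)$ for the measure of the runs
from $s$ that satisfy the path formula $\pi$. An \emph{attractor} is a set that
is reached with probability one from every state. A chain with a finite
attractor is decisive w.r.t.\ every set \cite[Lemma~3.4]{ABM07}.

The formulas of PCTL are given by
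\[
\phi ::= \mathit{true}\mid a\mid\neg\phi\mid\phi\wedge\phi\mid
\PP_{\bowtie\varrho}(\bigcirc\phi)\mid\PP_{\bowtie\varrho}(\phi\U\phi),
\]
where $a$ is a proposition, ${\bowtie}\in\{>,\ge\}$, and $\varrho\in[0,1]$ is
rational. Here $\bigcirc$ and $\U$ are the usual next and until operators, and
$s\models\PP_{\bowtie\varrho}(\pi)$ iff $\Prob(s\models\pi)\bowtie\varrho$. We
abbreviate
\[
\Diamond\phi:=\mathit{true}\U\phi,\qquad
\EX\,\phi:=\PP_{>0}(\bigcirc\phi),\qquad
\EF\,\phi:=\PP_{>0}(\Diamond\phi).
\]
The \emph{quantitative depth} of a formula is the nesting depth of its operators
with $0<\varrho<1$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\hsize}
{\sc PCTL\_Model\_Checking}

{\bf Instance}
\begin{itemize}
\item A finite description of a Markov chain, and a state $s$
\item A PCTL formula $\phi$
\end{itemize}
{\bf Task} Decide whether $s\models\phi$.
\end{minipage}}
\medskip

As usual, $\mathbf 0''$ is the Turing degree of the $\Pi^0_2$-complete sets.

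\section{System Models}

\subsection{One counter}
A \emph{pOC} has a finite set $Q$ of control-states, and its states are the
pairs $(q,n)\in Q\times\nat$. We call $n$ the \emph{level} of the state. Each
$q$ has a rational distribution on $Q\times\{-1,0,1\}$, used when $n>0$, and one
on $Q\times\{0,1\}$, used when $n=0$. The distribution selects the next
control-state and the change of the counter. Labels depend only on $q$.

A \emph{1-PVASS} is a PVASS \cite{ABM07} with one counter. It has finitely many
transitions $(q,\delta,q')$, where $\delta\in\{-1,0,1\}$, each with a positive
integer weight. Such a transition is enabled at $(q,n)$ if $n+\delta\ge0$. Every
state must have an enabled transition, and one is chosen with probability
proportional to its weight. Every 1-PVASS is a pOC.

\subsection{A stateless stack}
A \emph{pBPA} has a finite alphabet $\Gamma$ and, for each $X\in\Gamma$, a
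rational distribution on rules $X\to\alpha$ with $\alpha\in\Gamma^*$ and
$|\alpha|\le2$. Its states are the words over $\Gamma$. The rule $X\to\alpha$
leads from $Xw$ to $\alpha w$, and the empty word $\varepsilon$ is absorbing.
Labels depend only on the top symbol. We use a symbol $X$ also as the
proposition ``the top symbol is $X$''.

\section{Lower Bounds for One Counter}

We first show that PCTL can define certain sets of counter values, which are
described by small programs. Then we show that these programs can search through
all tuples of natural numbers.

\subsection{Register programs}

\begin{defi}
A \emph{register program} consists of an initial vector $r_0\in\Z^d$,
\emph{guards} $G_1,\dots,G_m\subseteq\nat$ with $m\ge0$, an affine map
$f_a:\Z^d\to\Z^d$ with integer coefficients for each $a\in\{0,1\}^m$, and an
\emph{output} $h\in\Z[x_1,\dots,x_d]$.

Let $a(n)\in\{0,1\}^m$ have $l$-th bit $1$ iff $n\in G_l$. The program
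\emph{reads position $n$} by setting $r_{n+1}:=f_{a(n)}(r_n)$. It \emph{defines}
the set $\{n\mid h(r_n)>0\}$.

A set has \emph{rank $1$} if it is defined by a program without guards. It has
\emph{rank $j+1$} if it is defined by a program all of whose guards have rank
$j$. Such sets are always given by their programs.
\end{defi}

A set of rank $j$ also has rank $j+1$. Let $\Phi_0:=\mathit{true}$, and for
$j\ge1$ let
\begin{align*}
\mathit{go}_j&:=\ap{main}_j\vee\bigl(\ap{test}_j
  \wedge\neg\EX(\ap{yes}_j\wedge\neg\Phi_{j-1})
  \wedge\neg\EX(\ap{no}_j\wedge\Phi_{j-1})\bigr),\\
\Phi_j&:=\PP_{>1/2}\bigl(\mathit{go}_j\U(\neg\mathit{go}_j\wedge\ap{heads}_j)\bigr).
\end{align*}
The formula $\Phi_j$ has quantitative depth $j$. A \emph{final} control-state is
one whose only transitions are two self-loops of weight $1$, with effects $-1$
and $0$. A \emph{copy} of a control-state is a new control-state with the same
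labels and the same outgoing transitions. Adding labels to a copy does not
affect formulas that do not mention them.

\begin{lem}\label{lem:gadget}
Given a set $A$ of rank $j$, one can construct a 1-PVASS with a control-state
$e$ such that, for all $n$,
\[
(e,n)\models\Phi_j\iff n\in A .
\]
It uses only propositions of index at most $j$, and every run reaches a final
control-state.
\end{lem}

\begin{proof}
We use induction on $j$. Take a program for $A$, and take disjoint 1-PVASS for
its guards, with distinguished control-states $e_1,\dots,e_m$. If $j=1$ then
$m=0$.

Let $V(r)$ be the vector whose coordinate $0$ is $h(r)$ and whose other
coordinates are all monomials in $r$ of degree at most $\deg h$, including $1$.
Since $f_a$ is affine, there is an integer matrix $M_a$ with
$V(f_a(r))=M_aV(r)$. Put
\[
\eta:=V(r_0),\qquad \mu_i:=\sum_{a,i'}|M_a(i,i')|,
\]
and choose an integer $W>\max_i(\mu_i+|\eta_i|)$.

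We add the following control-states, where $i$ ranges over the coordinates of
$V$, $\sigma,b\in\{1,-1\}$ and $a\in\{0,1\}^m$:
\begin{itemize}
\item final control-states $H$ and $T$, with $H$ labeled $\ap{heads}_j$;
\item control-states $(i,\sigma)$, labeled $\ap{main}_j$;
\item control-states $(i,\sigma,a,b)$, labeled $\ap{test}_j$, and also
$\ap{heads}_j$ if $b=1$;
\item for $1\le l\le m$, copies $e_{l,a,b}$ of $e_l$. Such a copy is labeled
$\ap{yes}_j$ if $a_l=1$ and $\ap{no}_j$ otherwise, and also $\ap{heads}_j$ if
$b=1$.
\end{itemize}
The transitions from $(i,\sigma)$ are as follows. The last line stands for all
$a,b,i'$ with $M_a(i,i')\neq0$.
\[
\begin{array}{l|c|l}
\text{target}&\text{effect}&\text{weight}\\ \hline
H&0&W+\sigma\eta_i\\
T&0&W-\sigma\eta_i\\
H&-1&W-\mu_i-\sigma\eta_i\\
T&-1&W-\mu_i+\sigma\eta_i\\
(i',\ \sigma\cdot\operatorname{sgn}M_a(i,i'),\ a,\ b)&-1&|M_a(i,i')|
\end{array}
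\]
From $(i,\sigma,a,b)$ there are $m+1$ transitions of effect $0$ and weight $1$.
They lead to $(i,\sigma)$ and to $e_{1,a,b},\dots,e_{m,a,b}$. The counter never
increases, and it decreases between any two visits to $\ap{main}_j$. With the
induction hypothesis, it follows that every run reaches a final control-state.

By the induction hypothesis, $\mathit{go}_j$ holds at $((i,\sigma,a,b),n)$ iff
$a=a(n)$. Define the \emph{bias} of a state $s$ by
\[
\beta(s):=2\,\Prob\bigl(s\models\mathit{go}_j\U(\neg\mathit{go}_j\wedge\ap{heads}_j)\bigr)-1 .
\]
Where $\mathit{go}_j$ fails, the bias is $1$ or $-1$ according to
$\ap{heads}_j$. Where it holds, the bias is the expected bias of the successor.
The contributions of the coin $b$ therefore cancel, and
\begin{equation}\label{eq:coin}
\sum_{b=\pm1}\beta((i,\sigma,a,b),n)=
\begin{cases}
\dfrac{2}{m+1}\,\beta((i,\sigma),n)&\text{if }a=a(n),\\[2mm]
0&\text{otherwise.}
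\end{cases}
\end{equation}
We claim that
\begin{equation}\label{eq:bias}
\beta((i,\sigma),n)=\frac{\sigma\,V_i(r_n)}{W\,(2W(m+1))^n}.
\end{equation}
At level $0$ only the first two transitions are enabled, and they give the bias
$\sigma\eta_i/W$. At level $n+1$ all transitions are enabled, and their total
weight is $4W$. Those to $H$ and those to $T$ have equal total weight, so they
cancel. With $M:=M_{a(n)}$, equation \eqref{eq:coin} gives
\[
\beta((i,\sigma),n+1)=\frac1{2W(m+1)}\sum_{i':\,M(i,i')\ne0}|M(i,i')|\;
\beta\bigl((i',\sigma\operatorname{sgn}M(i,i')),n\bigr).
\]
Since $MV(r_n)=V(r_{n+1})$, the claim follows by induction on $n$.

Let $e:=(0,1)$. By \eqref{eq:bias}, the bias of $(e,n)$ is positive iff
$h(r_n)>0$.
\end{proof}

\begin{lem}\label{lem:pump}
Given a set $A$ of rank $j$, one can construct a 1-PVASS with a finite attractor
and a state $s$ such that
\begin{align*}
A\ne\emptyset&\iff s\models\EF(\ap{start}\wedge\Phi_j),\\
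A\text{ is infinite}&\iff
s\models\neg\EF\bigl(\ap{pump}\wedge\neg\EF(\ap{start}\wedge\Phi_j)\bigr).
\end{align*}
\end{lem}

\begin{proof}
To the 1-PVASS of Lemma~\ref{lem:gadget}, add a copy $e'$ of $e$ labeled
$\ap{start}$. Add also a control-state $q$ labeled $\ap{pump}$, with transitions
$(q,1,q)$ and $(q,0,e')$ of weight $1$. Let $s:=(q,0)$. Every $(q,n)$ is
reachable from $s$, and $(e',n')$ is reachable from $(q,n)$ iff $n'\ge n$. This
gives both equivalences. Almost every run reaches a final control-state and then
empties the counter. So the final states at level $0$ form a finite attractor.
\end{proof}

\subsection{Nested sparse sets}

Let $\|x\|$ be the distance from $x$ to the nearest integer. Then
\[
4\|x\|\le|e^{2\pi ix}-1|\le7\|x\| .
\]
Let $\zeta:=(3+4i)/5=e^{2\pi i\theta}$. This number is not an algebraic integer,
so it is not a root of unity. We use the following consequence of Baker's
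theorem \cite{BW93}: if $\zeta$ is algebraic, has modulus one and is not a root
of unity, then there is a constant $c'$ with $|\zeta^t-1|\ge t^{-c'}$ for all
$t\ge2$. Hence we can fix an integer $c\ge1$ such that
\begin{equation}\label{eq:baker}
\|t\theta\|\ge(2t)^{-c}\qquad\text{for all integers }t\ge1.
\end{equation}

\begin{lem}\label{lem:sparse}
Given $k\ge1$, one can construct sets
$\nat=S_0\supseteq S_1\supseteq\dots\supseteq S_k$ of rank $1$ with the
following properties.
\begin{enumerate}
\item $S_k$ is infinite and contains $0$.
\item For $1\le j\le k$, the number of elements of $S_{j-1}$ strictly between
$n\in S_j$ and the next element of $S_j$ tends to infinity with $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le j\le k$, let $E_j:=(2c(c+1))^{k-j}$ and $\alpha_j:=1/(2E_j)$. Define
\[
S_j:=\{n\mid n\,|\zeta^n-1|^{2E_j}<1\}.
\]
Consider the program that starts with $(\nu,w,x,y)=(0,1,1,0)$ and applies
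\[
(\nu,w,x,y)\mapsto(\nu+1,\ 5w,\ 3x-4y,\ 4x+3y).
\]
After $n$ steps we have $\nu=n$, $w=5^n$ and $x+iy=(3+4i)^n$. Thus
$|\zeta^n-1|^2=2-2x/w$, and the output $w^{E_j}-\nu(2w-2x)^{E_j}$ defines $S_j$.

All these sets contain $0$. A number $n\ge1$ lies in $S_j$ iff
$|\zeta^n-1|<n^{-\alpha_j}$. Since $\alpha_j$ increases with $j$, the sets are
nested. By Dirichlet's theorem, $\|n\theta\|<1/n$ for infinitely many $n$. As
$\alpha_k=1/2$, the set $S_k$ is infinite.

For (2), let $1\le n<n'$ be consecutive elements of $S_j$. Then
$\|(n'-n)\theta\|<n^{-\alpha_j}$, and \eqref{eq:baker} gives
\[
n'-n>\Delta:=\tfrac12\,n^{\alpha_j/c}.
\]
This proves the case $j=1$.

Now let $j\ge2$ and $N:=\lceil7(2n)^{\alpha_{j-1}}\rceil$. Every $u\le2n$ with
$\|u\theta\|<1/N$ lies in $S_{j-1}$. By Dirichlet's theorem and
\eqref{eq:baker}, there is a $t$ with
\[
1\le t\le N,\qquad (2N)^{-c}\le\|t\theta\|<1/N .
\]
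For any $u_0$, the points $u_0\theta,(u_0+t)\theta,(u_0+2t)\theta,\dots$ move
around the circle $\mathbb R/\Z$ in steps shorter than $1/N$. They complete a
turn within $(2N)^c$ steps. So among any $N(2N)^c+1$ consecutive integers there
is a $u$ with $\|u\theta\|<1/N$. Moreover,
\[
N(2N)^c+1=O\bigl(n^{(c+1)\alpha_{j-1}}\bigr)=O\bigl(n^{\alpha_j/(2c)}\bigr).
\]
The interval $(n,n+\Delta]$ lies below $n'$ and below $2n$. Hence it contains
$\Omega(n^{\alpha_j/(2c)})$ elements of $S_{j-1}$.
\end{proof}

The \emph{type} of a position $n$ is the largest $j$ with $n\in S_j$. The
\emph{odometer} has registers $g_1,\dots,g_k$, initially zero, and guards
$S_1,\dots,S_k$. On reading a position of type $j$, it resets $g_1,\dots,g_j$ to
zero and, if $j<k$, increments $g_{j+1}$. These updates are affine. Let
$g(n)\in\nat^k$ be the register vector after reading positions $0,\dots,n-1$. An
\emph{epoch} is an interval $(u,u']$ between consecutive elements of $S_k$.

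\begin{lem}\label{lem:odometer}
For every $\gamma\in\nat^k$, all but finitely many epochs contain a position $n$
with $g(n)=\gamma$.
\end{lem}

\begin{proof}
Take $u_k\in S_k$ so large that, from $u_k$ onwards, all the numbers in
Lemma~\ref{lem:sparse}(2) are at least $\max_j\gamma_j$. For $j=k,\dots,1$, let
$u_{j-1}$ be the $\gamma_j$-th element of $S_{j-1}$ after $u_j$, with
$u_{j-1}:=u_j$ if $\gamma_j=0$. Then $u_j\in S_j$ for all $j$. The interval
$(u_j,u_{j-1}]$ contains no position of type $\ge j$, and exactly $\gamma_j$
positions of type $j-1$.

Reading $u_j$ resets $g_j$. Reading $(u_j,u_{j-1}]$ raises it to $\gamma_j$. The
remaining positions up to $u_0$ have type less than $j-1$ and leave it
unchanged. Hence $g(u_0+1)=\gamma$, and $u_0+1$ lies in the epoch that follows
$u_k$.
\end{proof}

\subsection{Undecidability}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}.
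From a recursively enumerable set $B\subseteq\nat$ one can compute a polynomial
$p\in\Z[x_1,\dots,x_k]$, with $k\ge2$, such that $\gamma_k\in B$ iff
$p(\gamma)=0$ for some $\gamma_1,\dots,\gamma_{k-1}\in\nat$. In particular, it
is undecidable whether a polynomial has a zero in $\nat^k$. Also, the set of
true statements of the form
\begin{equation}\label{eq:pi2}
\forall\gamma_k\in\nat\ \ \exists\gamma_1,\dots,\gamma_{k-1}\in\nat.\ \ p(\gamma)=0
\end{equation}
is $\Pi^0_2$-complete, because the question $B=\nat$ is.

\begin{thm}\label{thm:oc}
Consider 1-PVASS that have a finite attractor.
\begin{enumerate}
\item Model checking is undecidable for the fixed formula
$\EF(\ap{start}\wedge\Phi_2)$, which has quantitative depth two.
\item There is a fixed formula for which model checking is $\Pi^0_2$-hard.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Given $p$, equip the odometer with the output $1-p(g)^2$. It then defines
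the set
\[
A:=\{n\mid p(g(n))=0\},
\]
which has rank $2$. By Lemma~\ref{lem:odometer}, $A$ is nonempty iff $p$ has a
zero in $\nat^k$. Now apply Lemma~\ref{lem:pump}.

(2) A \emph{block} is an interval $(u,u']$ between consecutive elements of
$S_{k-1}$. Number the blocks of each epoch $0,1,2,\dots$. Then $g_k(n)$ is the
number of the block that contains $n$. Call a block \emph{good} if it meets $A$,
and \emph{bad} otherwise. The \emph{score} of an epoch is the length of its
initial sequence of good blocks.

If \eqref{eq:pi2} is true, the scores tend to infinity by
Lemma~\ref{lem:odometer}. If it is false, the same lemma shows that the scores
are eventually equal to the least counterexample $\gamma_k$. So \eqref{eq:pi2}
holds iff infinitely many epochs have a larger score than their predecessor. We
express this by a set of rank $4$.

First take a register $b$ that is set to $0$ on reading an element of $S_{k-1}$,
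is set to $1$ on reading an element of $A\setminus S_{k-1}$, and is unchanged
otherwise. The output $1-b$ defines a set $A'$ of rank $3$. A block $(u,u']$ is
bad iff $u'\in A'\setminus A$.

Next take registers $(f,x,y,z)$, initially $(1,0,0,0)$, and guards
$S_{k-1},S_k,A,A'$. On reading $n$, perform the following steps in order.
\begin{itemize}
\item Set $z:=0$.
\item If $n\in S_{k-1}$, first set $f:=0$ in case $n\in A'\setminus A$, and then
set $x:=x+f$.
\item If $n\in S_k$, set $z:=x-y$, $y:=x$, $x:=0$ and $f:=1$, in this order.
\end{itemize}
For fixed values of the guards this update is affine. At the end of every epoch
except the first, $z$ is the difference between its score and the previous one.
After reading a position outside $S_k$, we have $z=0$. Hence the output $z$
defines a set of rank $4$ that is infinite iff \eqref{eq:pi2} holds.
Lemma~\ref{lem:pump} completes the proof.
\end{proof}

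\begin{rem}\label{rem:positivity}
For an integer linear recurrence sequence $(u_n)$, the set $\{n\mid u_n<0\}$ has
rank $1$. By Lemma~\ref{lem:pump}, an algorithm for quantitative depth one would
therefore solve the Positivity Problem \cite{OW14}.
\end{rem}

\begin{rem}
Reading the weights as rates turns our 1-PVASS into a continuous-time
quasi-birth-death process. The untimed fragment of the logic CSL is PCTL on the
jump chain. So no algorithm for CSL on such processes (see \cite{RHC07}) can be
exact and always terminate.
\end{rem}

\section{An Upper Bound for One Counter}

In this section we show that nesting further operators does not lead beyond
$\mathbf 0''$. Fix a pOC and two disjoint computable sets of states,
$\mathit{Win}$ and $\mathit{Lose}$. Let $D$ be their union. Let $v(s)$ be the
probability that a run from $s$ enters $D$ and that its first state in $D$ lies
in $\mathit{Win}$.

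A real is \emph{lower semicomputable} if it is the supremum of a computable
sequence of rationals. The algorithms in the next two lemmas may use finitely
many constants that depend on the pOC and on the two sets. We do not claim that
these constants can be computed.

\begin{lem}\label{lem:real}
For each state $s$, the real number $v(s)$ is computable.
\end{lem}

\begin{proof}
Enumerating finite paths shows that $v(s)$ is lower semicomputable, and so is
the corresponding probability for $\mathit{Lose}$. Together with the probability
$z$ of never entering $D$, they sum to one. So it suffices to show that $z$ is
lower semicomputable. Every run either visits some state infinitely often, or
has a counter that tends to infinity. We treat the two kinds separately.

Let $\mathit{Safe}$ be the union of the closed communicating classes that are
disjoint from $D$. Almost every run of the first kind that avoids $D$ enters
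$\mathit{Safe}$. This set is recursively enumerable. Indeed, its finite classes
can be enumerated. An infinite class meets every sufficiently high level, so
there are at most $|Q|$ of them, and each consists of the states reachable from
any one of its members.

For runs of the second kind, consider the graph on $Q$ formed by the transitions
used at positive levels. Almost every such run ends up in a bottom strongly
connected component $K$ of this graph that contains a cycle of positive effect.
Let $L\ge1$ be the greatest common divisor of the effects of the cycles in $K$.
There is a map $\chi:K\to\Z/L\Z$ such that every transition $(q,\delta,q')$ in
$K$ satisfies $\delta\equiv\chi(q')-\chi(q)$. A \emph{lane} consists of the
states $(q,n)$ with $q\in K$, $n>0$ and a fixed value of $n-\chi(q)$ modulo $L$.
There are finitely many lanes, and a run can leave a lane only by reaching level
$0$. Call a lane \emph{free} if it contains only finitely many states of $D$.
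Choose $N$ such that no free lane meets $D$ above level $N$.

We claim that almost every run of the second kind that ends up in a non-free
lane enters $D$. The effects of the closed walks at any $q\in K$ include all
large multiples of $L$. So we can fix $\kappa>0$ such that, whenever
$\chi(q')-\chi(q)\equiv\kappa$, some walk from $q$ to $q'$ has effect $\kappa$.
Fix one such walk for each pair. These walks have bounded length, and
probability at least some $\epsilon>0$. Now let $(q',n)\in D$ be in the lane,
with $n$ large. If a run is in the lane when it first reaches level $n-\kappa$,
then it enters $(q',n)$ along one of these walks with conditional probability at
least $\epsilon$. There are infinitely many such $n$, which we can take far
apart. The conditional Borel--Cantelli lemma proves the claim.

Let $\mathcal E_t$ be the event that the run avoids $D$ up to time $t$ and that
\begin{itemize}
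\item at time $t$ it is in $\mathit{Safe}$, or
\item at time $t$ it is in a free lane, and from then on it stays above level
$N$.
\end{itemize}
Every run in $\mathcal E_t$ avoids $D$ forever. Almost every run that avoids $D$
lies in $\mathcal E_t$ for all large $t$. Thus $z=\sup_t\Prob(\mathcal E_t)$.
The probability of staying above level $N$ from a given state is computable,
uniformly in the state, because it is effectively definable in the theory of the
reals \cite{EKM06}. Hence $\Prob(\mathcal E_t)$ is lower semicomputable
uniformly in $t$, and so is $z$.
\end{proof}

\begin{lem}\label{lem:sign}
There is an algorithm that, given a state $s$ and rationals $\varrho$ and
$\epsilon>0$, approximates $v(s)$ within $\epsilon$ and determines the sign of
$v(s)-\varrho$.
\end{lem}

\begin{proof}
Let $\mathbf v_n$ be the column vector with entries $1$ and $v(q,n)$ for
$q\in Q$. Stop a run from level $n$ when it enters $D$ or level $n+1$. This
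gives a finite Markov chain, from which we can compute a rational square matrix
$A_n$ with
\[
\mathbf v_n=A_n\mathbf v_{n+1}.
\]
Let $I_n$ be the intersection, over all $m\ge n$, of the images of
$A_nA_{n+1}\cdots A_m$. These images decrease with $m$, so they are eventually
equal to $I_n$. We have $\mathbf v_n\in I_n$ and $A_nI_{n+1}=I_n$. Thus
$\dim I_n$ is nondecreasing in $n$. It is bounded by $|Q|+1$, so it has a
constant value $\rho$ from some $n_0$ onwards.

For $n\ge n_0$ we can compute a rational basis of $I_n$, by searching for an $m$
such that $A_n\cdots A_m$ has rank $\rho$. For these $n$ the map
$A_n:I_{n+1}\to I_n$ is bijective, and we can compute its inverse. Consequently,
for every $n$ we can compute a rational matrix $C_n$ with
$\mathbf v_n=C_n\mathbf v_{n_0}$.

So $v(s)-\varrho=\lambda\mathbf v_{n_0}$ for a rational row vector $\lambda$
that we can compute from $s$ and $\varrho$. By Lemma~\ref{lem:real}, the fixed
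vector $\mathbf v_{n_0}$ is computable, which gives the approximations. The
rational vectors $\lambda$ with $\lambda\mathbf v_{n_0}=0$ form a fixed subspace
of $\mathbb Q^{|Q|+1}$, so membership in it is decidable. Outside this subspace,
approximation determines the sign.
\end{proof}

\begin{thm}\label{thm:upper}
In every pOC, every PCTL formula defines a computable set of states. PCTL model
checking is Turing equivalent to $\mathbf 0''$, both for pOC and for 1-PVASS.
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{thm:oc}(2). We show by induction on the formula
that its set of states is computable, and that a Turing machine deciding this
set can be found with an oracle for $\mathbf 0''$. Propositions, Boolean
connectives and $\bigcirc$ are immediate.

For $\PP_{\bowtie\varrho}(\phi\U\psi)$, let $\mathit{Win}$ be defined by $\psi$
and $\mathit{Lose}$ by $\neg\phi\wedge\neg\psi$. By Lemma~\ref{lem:sign}, there
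is a machine that, on input $(s,\epsilon)$, returns an $\epsilon$-approximation
of $v(s)$ and the sign of $v(s)-\varrho$. This proves computability.

To find such a machine, note that $v(s)$ is lower semicomputable uniformly in
$s$ and in the machines for $\phi$ and $\psi$. So comparisons of the form
$v(s)>x$, $v(s)\ge x$ and $v(s)\le x$, with $x$ rational, are all $\Pi^0_2$. It
is therefore a $\Pi^0_2$ statement that a given machine always halts, that its
approximations are correct, and that its answers ``positive'' and ``zero'' are
correct. Given this, an answer ``negative'' is correct iff some
$\epsilon$-approximation $x$ returned for $s$ satisfies $x+\epsilon<\varrho$.
Requiring this for all such answers is again $\Pi^0_2$. With the oracle we can
thus test all machines in turn until we find a correct one.
\end{proof}

\section{Stateless Pushdown Automata}

In a pBPA, one path formula cannot read a stack in two different ways, because
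nothing is remembered once the top symbol has been removed. Two path formulas
can, but PCTL compares their probabilities only with constants. We overcome this
by pushing random symbols that distort both probabilities in the same way.

\subsection{Comparing two probabilities}

For $t\in\{0,1,2\}$ let
\[
\varphi_t(x):=\tfrac23x+\tfrac t6 .
\]
These maps are strictly increasing and send $[0,1]$ into itself. For a word $u$
over $\{0,1,2\}$, let $\varphi_u$ apply the corresponding maps in order.

\begin{lem}\label{lem:digits}
For all $0\le x<x'\le1$ there is a word $u$ with
$\varphi_u(x)<\frac12<\varphi_u(x')$.
\end{lem}

\begin{proof}
Some dyadic rational lies strictly between $x$ and $x'$. So it suffices to map
any given dyadic rational in $(0,1)$ to $\frac12$. In the coordinate $z=4x-2$,
the map $\varphi_t$ becomes $z\mapsto\frac23(z+t-1)$, and it sends $(-2,2)$ into
itself.

Let $z=m/2^j$ with $m\in\Z$ and $j\ge1$. Choose $t$ such that $3$ divides
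$m+(t-1)2^j$. The image of $z$ is then an integer multiple of $2^{-(j-1)}$.
After $j$ such steps we reach some $z\in\{-1,0,1\}$. The digit $t=1-z$ maps this
point to $0$, which corresponds to $x=\frac12$.
\end{proof}

Fix $d\ge1$. The \emph{counting symbols} are $I_1,D_1,\dots,I_d,D_d$. We
introduce the following rules, where $Y$ is a counting symbol,
$t\in\{0,1,2\}$, and rules of probability zero are omitted.
\begin{gather*}
Y\xrightarrow{1/2}\varepsilon,\qquad Y\xrightarrow{1/2}\overline Y,\qquad
\overline Y\xrightarrow{1}\varepsilon,\qquad
H\xrightarrow{1}\varepsilon,\qquad T\xrightarrow{1}\varepsilon,\\
B_t\xrightarrow{2/3}\varepsilon,\qquad B_t\xrightarrow{t/6}H,\qquad
B_t\xrightarrow{(2-t)/6}T,\\
C\xrightarrow{1/2}C_+,\qquad C\xrightarrow{1/2}C_-,\\
C_\pm\xrightarrow{1/6}C_\pm B_t,\qquad C_\pm\xrightarrow{1/2}R_\pm,\qquad
R_\pm\xrightarrow{1}\varepsilon .
\end{gather*}
A \emph{history} is a word of counting symbols followed by $H$. Its $j$-th
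\emph{counter value} is the number of occurrences of $I_j$ minus the number of
occurrences of $D_j$. Define
\begin{align*}
\pi_Y&:=(\neg T\wedge\neg\overline Y)\U H,\qquad\qquad
\mathit{big}_Y:=\PP_{>1/2}(\pi_Y),\\
\mathit{pos}_j&:=\PP_{>1/2}\Bigl(\Diamond\bigl((R_+\wedge\mathit{big}_{D_j})
\vee(R_-\wedge\neg\mathit{big}_{I_j})\bigr)\Bigr).
\end{align*}

\begin{lem}\label{lem:compare}
For every history $w$, we have $Cw\models\mathit{pos}_j$ iff the $j$-th counter
value of $w$ is positive.
\end{lem}

\begin{proof}
Write $x_Y(w'):=\Prob(w'\models\pi_Y)$. The rules give
\[
x_Y(H)=1,\qquad x_Y(Yw')=\tfrac12x_Y(w'),\qquad x_Y(B_tw')=\varphi_t(x_Y(w')).
\]
Placing $R_\pm$ or a counting symbol other than $Y$ on top leaves $x_Y$
unchanged. In particular, $x_Y(w)=2^{-m}$ if $Y$ occurs $m$ times in $w$.

A run from $Cw$ chooses a sign and pushes the symbols $B_t$ for a random word
$u$. Then, with probability one, it visits exactly one state with top symbol
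$R_+$ or $R_-$. The distribution of $u$ does not depend on the sign, and it
gives every word positive probability. At the state just mentioned,
$\mathit{big}_Y$ holds iff $\varphi_u(x_Y(w))>\frac12$.

Let $\Psi(x)$ be the probability that $\varphi_u(x)>\frac12$. The path formula
in $\mathit{pos}_j$ has probability
\[
\tfrac12\,\Psi(x_{D_j}(w))+\tfrac12\bigl(1-\Psi(x_{I_j}(w))\bigr).
\]
Since each $\varphi_u$ is increasing, Lemma~\ref{lem:digits} shows that $\Psi$
is strictly increasing on $[0,1]$. So this probability exceeds $\frac12$ iff
$x_{D_j}(w)>x_{I_j}(w)$, that is, iff $I_j$ occurs more often than $D_j$.
\end{proof}

\subsection{Simulating counter machines}

A \emph{counter machine} has labeled control-states, $d$ counters over $\nat$,
and finitely many instructions $(q,\mathit{op},q')$. The operation
$\mathit{op}$ increments a counter, decrements a positive counter, or checks
that a counter is zero. The machine may be nondeterministic. An
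\emph{EF-formula} is built from propositions by Boolean connectives and the
reachability operator $\EF$.

\begin{lem}\label{lem:simulate}
Given a counter machine, one can construct a pBPA with attractor
$\{\varepsilon\}$ and with a symbol $[q]$ for each control-state $q$, such that
the following holds. Every EF-formula $\phi$ translates effectively to a PCTL
formula $\phi^*$ of quantitative depth at most two, depending only on $\phi$ and
$d$. For every history $w$ with counter values $\mathbf c\in\nat^d$,
\[
[q]w\models\phi^*\iff(q,\mathbf c)\models\phi .
\]
\end{lem}

\begin{proof}
To the rules above we add a symbol $[q]$ for each control-state and a symbol
$[\iota]$ for each instruction. The symbol $[q]$ carries the labels of $q$ and a
new label $\ap{state}$. It is rewritten, with uniform probabilities, to $C$ or
to $[\iota]$ for an instruction $\iota$ leaving $q$.

Let $\iota=(q,\mathit{op},q')$ act on counter $j$. With probability $\frac12$,
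the symbol $[\iota]$ is rewritten to $C$. Otherwise it is rewritten to
$[q']I_j$, $[q']D_j$ or $[q']$, according as $\mathit{op}$ is an increment, a
decrement or a zero test. It is labeled $\ap{inc}$, $\ap{dec}_j$ or
$\ap{zero}_j$, respectively. Let
\[
\mathit{ok}:=\ap{state}\vee\ap{inc}\vee\bigvee_{j=1}^d
\Bigl(\bigl(\ap{dec}_j\wedge\EX(C\wedge\mathit{pos}_j)\bigr)\vee
\bigl(\ap{zero}_j\wedge\EX(C\wedge\neg\mathit{pos}_j)\bigr)\Bigr).
\]
The translation keeps propositions and Boolean connectives, and sets
\[
(\EF\,\phi)^*:=\PP_{>0}\bigl(\mathit{ok}\U(\ap{state}\wedge\phi^*)\bigr).
\]

Let $w$ be a history with nonnegative counter values. By
Lemma~\ref{lem:compare}, $\mathit{ok}$ holds at $[\iota]w$ iff these values
permit the operation of $\iota$. It fails when the top symbol is $C$. So the
paths from $[q]w$ that satisfy $\mathit{ok}$ and end in $\ap{state}$ correspond
exactly to the computations from $(q,\mathbf c)$. The equivalence follows by
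induction on $\phi$.

Finally, a top symbol $[q]$ or $[\iota]$ turns into $C$ with probability one,
after finitely many counting symbols have been pushed. Then $C$ turns into
$R_\pm$ with probability one, after finitely many symbols $B_t$ have been
pushed. All remaining symbols are removed within two steps. So the stack is
emptied with probability one from every state.
\end{proof}

\begin{thm}\label{thm:bpa}
Consider pBPA that empty their stack with probability one.
\begin{enumerate}
\item There is a fixed formula of quantitative depth two for which model
checking is undecidable. In a suitable pBPA, it defines a non-computable set.
\item PCTL model checking is many-one equivalent to the first-order theory of
$(\nat,+,\cdot)$. The same holds for unrestricted pBPA.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $d=2$ and the formula $(\EF\,\ap{halt})^*$. Apply
Lemma~\ref{lem:simulate} to a two-counter machine whose set of halting
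configurations is not computable \cite{Minsky}.

(2) Consider a sentence $Q_1x_1\cdots Q_mx_m\,R(x_1,\dots,x_m)$ with $R$
quantifier-free. Build a counter machine that works in phases $1,\dots,m$. In
phase $i$ it increments counter $i$ any number of times, and then passes once
through a control-state labeled $\ap{done}_i$. After the last phase it evaluates
$R$ deterministically, using auxiliary counters, and reaches $\ap{accept}$ iff
$R$ holds. Let $\psi_m:=\EF\,\ap{accept}$ and
\[
\psi_{i-1}:=
\begin{cases}
\EF(\ap{done}_i\wedge\psi_i)&\text{if }Q_i=\exists,\\
\neg\EF(\ap{done}_i\wedge\neg\psi_i)&\text{if }Q_i=\forall.
\end{cases}
\]
The sentence is true iff the initial control-state with zero counters satisfies
$\psi_0$. Lemma~\ref{lem:simulate}, with the history $H$, turns this into an
instance of PCTL model checking.

Conversely, in any pBPA the set defined by a formula has an arithmetical
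definition that can be found by induction. Indeed,
$\Prob(s\models\phi\U\psi)>\varrho$ holds iff there is a finite set of paths
from $s$ that witness $\phi\U\psi$, none a prefix of another, with total
probability above $\varrho$. The comparison $\ge\varrho$ holds iff
$>\varrho-1/n$ holds for all $n\ge1$. The other cases are immediate.
\end{proof}

\section{Conclusions and Future Work}

We have shown that exact PCTL model checking is undecidable for both basic
subclasses of probabilistic pushdown automata. The chains in our reductions are
decisive w.r.t.\ every set, and their reachability probabilities for regular
targets are effectively algebraic. So even these two properties together do not
make nested probabilities decidable. The two subclasses differ in degree: one
counter gives exactly $\mathbf 0''$, while a stateless stack gives all of
first-order arithmetic.

Our lower bounds need quantitative depth two. We have not settled depth one,
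that is, formulas in which quantitative thresholds occur only below qualitative
operators. For pOC this case contains the Positivity Problem
(Remark~\ref{rem:positivity}). Our systems also use many control-states or stack
symbols, and it would be useful to know how few suffice.

\begin{thebibliography}{AAOW15}

\bibitem[AAOW15]{AAOW15}
S.~Akshay, T.~Antonopoulos, J.~Ouaknine, and J.~Worrell.
Reachability problems for Markov chains.
\emph{Information Processing Letters}, 115(2), 2015.

\bibitem[ABM07]{ABM07}
P.~A. Abdulla, N.~Ben Henda, and R.~Mayr.
Decisive Markov chains.
\emph{Logical Methods in Computer Science}, 3(4:7), 2007.

\bibitem[AFS08]{AFS08}
S.~Akiyama, C.~Frougny, and J.~Sakarovitch.
Powers of rationals modulo 1 and rational base number systems.
\emph{Israel Journal of Mathematics}, 168, 2008.

\bibitem[BBFK14]{BBFK14}
T.~Br\'azdil, V.~Bro\v{z}ek, V.~Forejt, and A.~Ku\v{c}era.
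Branching-time model-checking of probabilistic pushdown automata.
\emph{Journal of Computer and System Sciences}, 80(1), 2014.

\bibitem[BHH$^+$08]{BHH08}
P.~Bell, V.~Halava, T.~Harju, J.~Karhum\"aki, and I.~Potapov.
Matrix equations and Hilbert's tenth problem.
\emph{International Journal of Algebra and Computation}, 18(8), 2008.

\bibitem[BKK14]{BKK14}
T.~Br\'azdil, S.~Kiefer, and A.~Ku\v{c}era.
Efficient analysis of probabilistic programs with an unbounded counter.
\emph{Journal of the ACM}, 61(6), 2014.

\bibitem[BKS05]{BKS05}
T.~Br\'azdil, A.~Ku\v{c}era, and O.~Stra\v{z}ovsk\'y.
On the decidability of temporal properties of probabilistic pushdown automata.
In \emph{Proc.\ STACS}, 2005.

\bibitem[BW93]{BW93}
A.~Baker and G.~W\"ustholz.
Logarithmic forms and group varieties.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 442, 1993.

\bibitem[EKM06]{EKM06}
J.~Esparza, A.~Ku\v{c}era, and R.~Mayr.
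Model checking probabilistic pushdown automata.
\emph{Logical Methods in Computer Science}, 2(1), 2006.

\bibitem[EWY10]{EWY10}
K.~Etessami, D.~Wojtczak, and M.~Yannakakis.
Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata,
and pushdown systems.
\emph{Performance Evaluation}, 67(9), 2010.

\bibitem[EY09]{EY09}
K.~Etessami and M.~Yannakakis.
Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear
equations.
\emph{Journal of the ACM}, 56(1), 2009.

\bibitem[FHY23]{FHY23}
A.~Finkel, S.~Haddad, and L.~Ye.
About decisiveness of dynamic probabilistic models.
In \emph{Proc.\ CONCUR}, 2023. arXiv:2305.19564.

\bibitem[HJ94]{HJ94}
H.~Hansson and B.~Jonsson.
A logic for reasoning about time and reliability.
\emph{Formal Aspects of Computing}, 6(5), 1994.

\bibitem[HS22]{HS22}
P.~Hieronymi and C.~Schulz.
A strong version of Cobham's theorem.
In \emph{Proc.\ STOC}, 2022.

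\bibitem[LL]{Lin}
D.~Lin and T.~Lin.
Model-checking PCTL properties of stateless probabilistic pushdown systems.
Preprint, arXiv:1405.4806.

\bibitem[Mat93]{Mat93}
Yu.~Matiyasevich.
\emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[Min67]{Minsky}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[OW14]{OW14}
J.~Ouaknine and J.~Worrell.
Positivity problems for low-order linear recurrence sequences.
In \emph{Proc.\ SODA}, 2014.

\bibitem[RHC07]{RHC07}
A.~Remke, B.~R. Haverkort, and L.~Cloth.
CSL model checking algorithms for QBDs.
\emph{Theoretical Computer Science}, 382(1), 2007.

\bibitem[SEY15]{SEY15}
A.~Stewart, K.~Etessami, and M.~Yannakakis.
Upper bounds for Newton's method on monotone polynomial systems, and P-time
model checking of probabilistic one-counter automata.
\emph{Journal of the ACM}, 62(4), 2015. arXiv:1302.3741.

\bibitem[Tur69]{Tur69}
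P.~Turakainen.
Generalized automata and stochastic languages.
\emph{Proceedings of the American Mathematical Society}, 21, 1969.

\end{thebibliography}

\end{document}
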